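\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,mathtools,lmodern}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Subexample}[Thm]{Subexample}
\newtheorem{Counterexample}[Thm]{Counterexample}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\N}{\mathbb N}\newcommand{\R}{\mathbb R}\newcommand{\W}{\mathbb W}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
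\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pt}[1]{\par\smallskip\noindent\textup{\textbf{(#1)}}}

\begin{document}
\title[Successively complete sufficient statistics]
{Successively complete sufficient statistics\\ are jointly complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kagan, Malinovsky and Mattner proved that partially complete sufficient
statistics are jointly complete. We show that the statistics may be treated in
succession, each being partially complete sufficient only after the laws of its
predecessors have been changed, subject to an integrability condition. This
gives a common generalization of their theorem and of one due essentially to
Cramer, Kamps and Schenk.

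It was left open whether the latter theorem needs its integrability assumption.
We show that it does, and we find the necessary and sufficient condition on the
second factor of a product model under which it holds for every complete first
factor. For dominated models we also find the optimal condition on supports
under which a complete sufficient statistic exists.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, main results, and discussion}\label{Sec:1}

Our aim is to weaken, in Theorem~\ref{Thm:main} below, the hypothesis under
which Kagan, Malinovsky and Mattner (2015), cited here as KMM, deduce the joint
completeness of several statistics from their complete sufficiency in submodels.
The new theorem contains theirs and also the product theorem of Cramer, Kamps and
Schenk (2002) as amended by KMM. It thus supplies the common generalization whose
existence KMM raise as a question. It applies, for instance, to dependent
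statistics whose parameters do not vary independently, see
Example~\ref{Ex:likelihood} and Subexample~\ref{Ex:normal}.

A second aim is to find out how far such results can go. KMM leave open whether
the product theorem is true as originally claimed, without an integrability
assumption. Counterexample~\ref{CE:CKS} shows that it is false, and
Theorem~\ref{Thm:exact} replaces the assumption by a necessary and sufficient
one. Joint sufficiency, which KMM obtain for homogeneous models, is treated under
an optimal condition in Theorem~\ref{Thm:suff}.

We fix some notation. A \emph{model} is a set $\cP$ of laws on a measurable space
$(\cX,\cA)$, and an \emph{exhaustion} of $\cP$ is a family of subsets with union
$\cP$. A set is \emph{$\cP$-null} if it is null for every $P\in\cP$, and $\cP$ is
\emph{homogeneous} if all its members have the same null sets. We write $Ph$ for
$\int h\dd P$ and put
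\[
 \cL^1(\cP):=\bigcap_{P\in\cP}\cL^1(P),\qquad
 \cE_0(\cP):=\{h\in\cL^1(\cP): Ph=0\text{ for }P\in\cP\}.
\]
A sub-$\sigma$-algebra $\cC$ of $\cA$ is \emph{complete} for $\cP$ if every
$\cC$-measurable $h\in\cE_0(\cP)$ vanishes outside a $\cP$-null set. For
$\cC=\cA$ we call the model complete. We say that $\cC$ is \emph{partially
complete sufficient} for $\cP$ if it is complete and sufficient for each member
of some exhaustion of $\cP$. These terms are applied to statistics through the
$\sigma$-algebras they generate. Finally, $\hat\kappa\in\cL^1(\cP)$ is
\emph{optimal unbiased} if
$P\varphi(\hat\kappa-P\hat\kappa)\le P\varphi(\tilde\kappa-P\hat\kappa)$ whenever
$\tilde\kappa-\hat\kappa\in\cE_0(\cP)$, $P\in\cP$, and $\varphi:\R\to\R$ is
convex.

Landers and Rogge (1976) proved that products of complete models are complete.
KMM (Theorem~1.1) generalized this as follows: \emph{if each $\cC_i$, $i\in I$,
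is partially complete sufficient for $\cP$, then $\bigvee_{i\in I}\cC_i$ is
complete for $\cP$.} Here every law of $\cP$ has to lie, for every $i$, in a
submodel which is small enough for $\cC_i$ to be sufficient and large enough for
$\cC_i$ to be complete. We shall allow these submodels to be taken from models
other than $\cP$.

\begin{Def}\label{Def:rew}
Let $\cP,\cP'$ be models on $(\cX,\cA)$ and let $\cD$ be a sub-$\sigma$-algebra
of~$\cA$. Then $\cP'$ is a \emph{$\cD$-reweighting} of $\cP$ if the following
conditions hold.
\begin{enumerate}
\item There are exhaustions $(\cP_\xi:\xi\in\Xi)$ of $\cP$ and
$(\cP'_\xi:\xi\in\Xi)$ of $\cP'$ such that, for each $\xi$, the models $\cP_\xi$
and $\cP'_\xi$ have the same null sets and $\cD$ is sufficient for
$\cP_\xi\cup\cP'_\xi$.
\item $\cL^1(\cP)\subseteq\cL^1(\cP')$.
\end{enumerate}
\end{Def}

So a reweighting changes the laws on $\cD$ and keeps the conditional laws given
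$\cD$. In the typical case $\cP=\{P_\theta\}$ and $\cP'=\{P'_\theta\}$, where
$P'_\theta$ has a strictly positive $\cD$-measurable $P_\theta$-density
$w_\theta$. Then (i) holds with $\xi=\theta$, and (ii) holds if each $w_\theta$
is bounded. The weights may depend on $\theta$ in any way, unlike the fixed
weight in the permanence theorem of Smith (1957).

A relation $\prec$ on a set $I$ is \emph{well-founded} if every nonempty
$J\subseteq I$ has an element with no predecessor in $J$. Our main result is the
following.

\begin{Thm}\label{Thm:main}
Let $\cP$ be a model on $(\cX,\cA)$, let $(\cC_i:i\in I)$ be a family of
sub-$\sigma$-algebras of $\cA$, and let $\prec$ be a well-founded relation on
$I$. For each $i\in I$, put $\cD_i:=\bigvee_{j\prec i}\cC_j$ and assume that
$\cC_i$ is partially complete sufficient for some $\cD_i$-reweighting $\cP_i$ of
$\cP$. Then $\cC:=\bigvee_{i\in I}\cC_i$ is complete for $\cP$, and every
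$\cC$-measurable member of $\cL^1(\cP)$ is optimal unbiased.
\end{Thm}

If $\prec$ is the empty relation, then $\cD_i=\{\emptyset,\cX\}$ and $\cP_i=\cP$,
and we recover the theorem of KMM. No relation which fails to be well-founded
would do, by Counterexample~\ref{CE:order}. For bounded completeness, the proof
gives the same result without condition \ref{Def:rew}(ii), the optimality claim
then being dropped.

The proof, in Section~\ref{Sec:2}, is short. It builds on the second proof in
KMM, which locates the $\cC_i$ inside the $\sigma$-algebra of optimal unbiased
estimators. The new step is Lemma~\ref{Lem:transfer}, a principle for transferring
optimality from a reweighted model to the original one. For two $\sigma$-algebras
the theorem yields:

\begin{Cor}\label{Cor:two}
Let $\cP=\{P_\theta:\theta\in\Theta_1\times\Theta_2\}$ be a model and
$\cC_1,\cC_2$ sub-$\sigma$-algebras. For each $\theta$, let $P'_\theta$ be a law
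with a strictly positive $\cC_2$-measurable $P_\theta$-density. Assume:
\begin{enumerate}
\item $\cC_1$ is complete sufficient for
$\{P'_{\theta_1,\theta_2}:\theta_1\in\Theta_1\}$, whatever $\theta_2$.
\item $\cC_2$ is complete sufficient for
$\{P_{\theta_1,\theta_2}:\theta_2\in\Theta_2\}$, whatever $\theta_1$.
\item $\cL^1(\cP)\subseteq\cL^1(P'_\theta)$ for every $\theta$.
\end{enumerate}
Then $\cC_1\vee\cC_2$ is complete for $\cP$.
\end{Cor}

The choice $P'_\theta=P_\theta$ gives Corollary~1.2 of KMM. Another choice, made
in Example~\ref{Ex:CKS}, gives the following known result, in which the first
coordinate need not be partially sufficient.

\begin{Thm}[Cramer et al., 2002, as amended in KMM, Theorem 1.3]\label{Thm:CKS}
Let $\cP=\{Q_{\theta_1}\otimes R_{\theta_1,\theta_2}:\theta_1\in\Theta_1,\,
\theta_2\in\Theta_2\}$ be a model on a product of two measurable spaces. Then
$\cP$ is complete provided that:
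\begin{enumerate}
\item $\cQ:=\{Q_{\theta_1}:\theta_1\in\Theta_1\}$ is complete.
\item Each $\cR_{\theta_1}:=\{R_{\theta_1,\theta_2}:\theta_2\in\Theta_2\}$ is
complete.
\item Each $\{R_{\theta_1,\theta_2}:\theta_1\in\Theta_1\}$ is homogeneous.
\item $\cL^1(\cP)\subseteq\cL^1(Q_{\theta_1}\otimes R_{\theta_1',\theta_2})$ for
all $\theta_1,\theta_1'\in\Theta_1$ and $\theta_2\in\Theta_2$.
\end{enumerate}
\end{Thm}

Cramer et al.\ stated this without (iv). KMM added (iv) to repair the proof, and
left open whether it is needed. By Counterexample~\ref{CE:CKS} it cannot be
omitted, even if $\cP$ is homogeneous, the first sample space is countable, and
each $\cR_{\theta_1}$ is a full exponential family. The same example shows that
Theorem~\ref{Thm:main} needs condition \ref{Def:rew}(ii).

Condition (iv) involves both factors. One would like to replace (iii) and (iv)
by a condition on the models $\cR_{\theta_1}$ alone, so that completeness is all
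that is asked of $\cQ$. The next theorem gives the exact condition. No domination
or topology is assumed.

\begin{Thm}\label{Thm:exact}
Let $(\cR_\alpha:\alpha\in A)$ be a nonempty family of nonempty complete models
on $(\cY,\cB)$. If $\cB$ is countably generated, then these statements are
equivalent:
\begin{enumerate}
\item For every complete model $\{Q_t:t\in T\}$, on any measurable space, and
every map $t\mapsto\alpha(t)$ from $T$ to $A$, the model
$\{Q_t\otimes R:t\in T,\,R\in\cR_{\alpha(t)}\}$ is complete.
\item There is a model $\cN$ on $(\cY,\cB)$ which, for every $\alpha\in A$, has
the same null sets as $\cR_\alpha$ and satisfies
$\cL^1(\cR_\alpha)\subseteq\cL^1(\cN)$.
\end{enumerate}
For arbitrary $\cB$, \textup{(ii)} still implies \textup{(i)}, and \textup{(i)}
holds iff \textup{(ii)} holds for the restrictions of the $\cR_\alpha$ to each
countably generated sub-$\sigma$-algebra of $\cB$.
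\end{Thm}

Condition (ii) makes $\{Q_t\otimes\nu:t\in T,\,\nu\in\cN\}$ a reweighting to which
Theorem~\ref{Thm:main} applies. The substance of Theorem~\ref{Thm:exact}, proved
in Section~\ref{Sec:3}, is the converse: when there is no such $\cN$, the
conclusion fails for some complete first factor. This is the sense in which
Theorem~\ref{Thm:main} is best possible for products. We do not claim that its
hypothesis is necessary for the completeness of an individual model.

We turn to joint sufficiency. KMM (Theorem~1.5) obtain it when $\cP$ is
homogeneous and any two laws are connected through the submodels, extending a
result of Kagan (2006). They also show that it can fail without homogeneity. What
matters, as we shall see, is connectedness at almost every sample point.

Assume the hypothesis of Theorem~\ref{Thm:main}, and fix exhaustions witnessing
it. A \emph{cell} is any of the models for which sufficiency is thereby assumed:
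a member of the exhaustion of $\cP_i$ for which $\cC_i$ is complete sufficient,
or one of the unions $\cP_\xi\cup\cP'_\xi$ relating $\cP_i$ to $\cP$. In the
setting of KMM, the cells are their submodels and some singletons. A \emph{chain}
from $P$ to $P'$ is a sequence $P=Q_0,\ldots,Q_n=P'$, with $n\ge0$, in which any
two successive laws lie in a common cell.

Let $\cP$ be nonempty and dominated. By Halmos and Savage (1949), some countable
convex combination $\mu=\sum_kc_kP^{(k)}$ of members of $\cP$ has the same null
sets as $\cP$. Every law $Q$ in $\cP$ or in a cell then has a $\mu$-density
$f_Q$, and we put $S_Q:=\{f_Q>0\}$. We call the cells \emph{locally connected}
if, for all $P,P'\in\cP$, the set $S_P\cap S_{P'}$ is $\mu$-a.s.\ equal to a
countable, possibly empty, union of sets $S_{Q_0}\cap\cdots\cap S_{Q_n}$
belonging to chains from $P$ to $P'$.

\begin{Thm}\label{Thm:suff}
In the situation of Theorem~\ref{Thm:main}, let $\cP$ be nonempty and dominated.
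\pt{a} If the cells are locally connected, then
$\cS:=\cC\vee\sigma(S_P:P\in\cP)$ is complete sufficient for $\cP$. In this case
$\cC$ itself is complete sufficient iff every $S_P$ is $\mu$-a.s.\ equal to a set
in $\cC$, and this holds whenever some member of $\cP$ dominates $\cP$.
\pt{b} If the cells are not locally connected, then the laws $Q$ in $\cP$ and in
the cells can be extended to laws $\hat Q$ on $\cX\times\{1,2,3\}$, with first
marginal $Q$ and with the same null sets as the product of $Q$ and counting
measure, such that the hypothesis of Theorem~\ref{Thm:main} still holds, with the
corresponding $\sigma$-algebras and cells, but $\{\hat P:P\in\cP\}$ has no
complete sufficient sub-$\sigma$-algebra.
\end{Thm}

For homogeneous $\cP$ and empty $\prec$, part (a) is Theorem~1.5(c) of KMM. Part
(b) says that no weaker condition on cells and supports guarantees a complete
sufficient statistic. Neither the sets $S_P$ nor the domination can be omitted in
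(a), by Counterexamples~\ref{CE:supports} and~\ref{CE:domination}.

\section{Proofs: Theorem~\ref{Thm:main}, Corollary~\ref{Cor:two},
Theorem~\ref{Thm:suff}}\label{Sec:2}

We use the standard fact that, if $\cD$ is sufficient for a model, then each
function integrable under all its laws has a conditional expectation given $\cD$
which is common to these laws. Put
\[
 \cO(\cP):=\{A\in\cA:\1_Ah\in\cE_0(\cP)\text{ for all }h\in\cE_0(\cP)\}.
\]
Thus a $\sigma$-algebra $\cD$ is contained in $\cO(\cP)$ iff $P(h\mid\cD)=0$
$P$-a.s.\ for all $h\in\cE_0(\cP)$ and $P\in\cP$.

The first lemma is known. Parts (a) and (b) belong to the theory of Bahadur
(1957) and Schmetterer and Strasser (1974). Part (c) is the step of KMM, based on
a remark of Bondesson (1983). See Kagan and Malinovsky (2016) for square
integrable analogues. We include the proof for completeness.

\begin{Lem}\label{Lem:O}
Let $\cP$ be a model.
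\pt{a} $\cO(\cP)$ is a $\sigma$-algebra.
\pt{b} $\cO(\cP)$ is complete for $\cP$, and all $\cO(\cP)$-measurable members
of $\cL^1(\cP)$ are optimal unbiased.
\pt{c} If $\cC$ is partially complete sufficient for $\cP$, then
$\cC\subseteq\cO(\cP)$.
\end{Lem}

\begin{proof}
(a) The definition shows that $\cO(\cP)$ contains $\cX$ and is closed under
complements and finite intersections. It is closed under increasing sequential
limits by dominated convergence.

(b) Each $h\in\cE_0(\cP)$ has conditional expectation zero given $\cO(\cP)$, and
so vanishes a.s.\ if it is $\cO(\cP)$-measurable. If $\hat\kappa$ is
$\cO(\cP)$-measurable and $\tilde\kappa-\hat\kappa\in\cE_0(\cP)$, then
$P(\tilde\kappa\mid\cO(\cP))=\hat\kappa$, and Jensen's inequality applies.

(c) Let $h\in\cE_0(\cP)$, and let $\cQ\subseteq\cP$ have $\cC$ complete
sufficient. The common conditional expectation of $h$ given $\cC$ under $\cQ$
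lies in $\cE_0(\cQ)$ and so vanishes $\cQ$-a.s. Every $P\in\cP$ belongs to such
a $\cQ$.
\end{proof}

\begin{Lem}[Transfer of optimality]\label{Lem:transfer}
Let $\cD\subseteq\cO(\cP)$ be a $\sigma$-algebra and let $\cP'$ be a
$\cD$-reweighting of $\cP$. Then $\cO(\cP')\subseteq\cO(\cP)$.
\end{Lem}

\begin{proof}
Let $f\in\cL^1(\cP)$. Then $f\in\cL^1(\cP')$ by \ref{Def:rew}(ii). For each
$\xi$, there is a conditional expectation $g_\xi$ of $f$ given $\cD$ common to
$\cP_\xi\cup\cP'_\xi$, and $\{g_\xi\ne0\}$ is $\cP_\xi$-null iff it is
$\cP'_\xi$-null. Hence
\begin{equation}\label{Eq:transfer}
 P(f\mid\cD)=0\ \text{ for all }P\in\cP
 \quad\Longleftrightarrow\quad
 P'(f\mid\cD)=0\ \text{ for all }P'\in\cP'.
\end{equation}

Now let $h\in\cE_0(\cP)$ and $A\in\cO(\cP')$. Since $\cD\subseteq\cO(\cP)$, the
left side of \eqref{Eq:transfer} holds for $f=h$. So $\1_Dh\in\cE_0(\cP')$ for
every $D\in\cD$, and therefore also $\1_A\1_Dh\in\cE_0(\cP')$. This says that the
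right side of \eqref{Eq:transfer} holds for $f=\1_Ah$. The left side then gives
$\1_Ah\in\cE_0(\cP)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Suppose that $J:=\{i\in I:\cC_i\not\subseteq\cO(\cP)\}$ is nonempty, and take
$i\in J$ with no predecessor in $J$. Then $\cD_i\subseteq\cO(\cP)$ by
Lemma~\ref{Lem:O}(a). Lemmas~\ref{Lem:O}(c) and~\ref{Lem:transfer} give
$\cC_i\subseteq\cO(\cP_i)\subseteq\cO(\cP)$, a contradiction. So $J$ is empty and
\begin{equation}\label{Eq:CinO}
 \cC\subseteq\cO(\cP).
\end{equation}
Both claims now follow from Lemma~\ref{Lem:O}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:two}]
Take $I=\{1,2\}$ with $2\prec1$, $\cP_2:=\cP$, and
$\cP_1:=\{P'_\theta:\theta\in\Theta_1\times\Theta_2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:suff}]
If a $\sigma$-algebra is sufficient for a pair of laws $\{Q,Q'\}$, then the
factorization theorem provides a function $g\ge0$, measurable with respect to it,
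such that
\begin{equation}\label{Eq:ratio}
 f_Q\,g=f_{Q'}\1_{S_Q}\qquad\mu\text{-a.s.}
\end{equation}
For $Q,Q'$ in a common cell, $g$ can thus be chosen $\cC$-measurable.

(a) Let $P,P'\in\cP$. For a chain $Q_0,\ldots,Q_n$ from $P$ to $P'$, let $g_k$
correspond to $(Q_{k-1},Q_k)$ as in \eqref{Eq:ratio}. Induction on $n$ gives
\[
 f_P\,g_1\cdots g_n=f_{P'}\1_{S_{Q_0}\cap\cdots\cap S_{Q_n}}\qquad\mu\text{-a.s.}
\]
Let $g_{P,P'}$ be the supremum of the products $g_1\cdots g_n$ over the countably
many chains provided by local connectedness, with $\sup\emptyset:=0$. It is
$\cC$-measurable, and
\begin{equation}\label{Eq:global}
 f_P\,g_{P,P'}=f_{P'}\1_{S_P}\qquad\mu\text{-a.s.}
\end{equation}
As $\sum_kc_kf_{P^{(k)}}=1$ a.s., we get $f_P\sum_kc_k\,g_{P,P^{(k)}}=\1_{S_P}$
a.s. Hence $f_P$ has a version measurable with respect to $\cC\vee\sigma(S_P)$,
and $\cS$ is sufficient by the factorization theorem.

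By \eqref{Eq:global}, the set $S_{P'}$ equals $\{g_{P,P'}>0\}\in\cC$ up to a
$P$-null set. With \eqref{Eq:CinO} this yields $P\1_{S_{P'}}h=0$ for all
$h\in\cE_0(\cP)$ and $P\in\cP$. So $S_{P'}\in\cO(\cP)$ for all $P'$, and $\cS$ is
complete by Lemma~\ref{Lem:O}.

If every $S_P$ is a.s.\ in $\cC$, then every $f_P$ has a $\cC$-measurable
version, and $\cC$ is sufficient. Conversely, if $\cC$ is sufficient, then such
versions exist by Halmos and Savage (1949). Finally, if $P$ dominates $\cP$, then
$P$-null sets are $\mu$-null, and so $S_{P'}=\{g_{P,P'}>0\}$ $\mu$-a.s.

(b) Let local connectedness fail for the pair $P',P''$. For a law $Q$ in $\cP$ or
in a cell, let $U_Q$ be the $\mu$-essential union of the sets
$S_{Q_0}\cap\cdots\cap S_{Q_n}$ over all chains from $P'$ to $Q$. Then
$U_{P'}=S_{P'}$ a.s., and
\[
 B:=(S_{P'}\cap S_{P''})\setminus U_{P''}
\]
has positive measure. For a cell $\cZ$, let $U_\cZ$ be the essential union of the
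$U_Q$ with $Q\in\cZ$. A chain ending in $\cZ$ can be prolonged by any member of
$\cZ$. Hence
\begin{equation}\label{Eq:cell}
 U_Q=U_\cZ\cap S_Q\quad\mu\text{-a.s.}\qquad\text{for }Q\in\cZ.
\end{equation}
For $U\in\cA$, let $K_U(x,\cdot)$ be the law on $\{1,2,3\}$ with weights
$(\frac13,\frac13,\frac13)$ if $x\in U$, and with weights
$(\frac16,\frac26,\frac36)$ otherwise. Put
$\hat Q(\mathrm dx,\mathrm dy):=Q(\mathrm dx)K_{U_Q}(x,\mathrm dy)$, and lift all
$\sigma$-algebras to $\cX\times\{1,2,3\}$ by the first projection.

A set is $\hat Q$-null iff its three sections are $Q$-null, and a function is
$\hat Q$-integrable iff its three sections are $Q$-integrable. So the assumptions
on null sets and integrability persist. The completeness assumptions concern only
the first marginals. By \eqref{Eq:cell}, all laws of a cell $\cZ$ are extended by
the same kernel $K_{U_\cZ}$. So the sufficiency assumptions persist too: a common
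conditional expectation of a bounded function is obtained by integrating it with
respect to this kernel and then conditioning in $\cZ$.

Put $\hat\cP:=\{\hat P:P\in\cP\}$ and $h(x,y):=\1_B(x)v(y)$, where
$(v(1),v(2),v(3)):=(1,-2,1)$. Both weight vectors annihilate $v$, so
$h\in\cE_0(\hat\cP)$. Suppose that $\cT$ is complete sufficient for $\hat\cP$. As
in \eqref{Eq:ratio}, the likelihood ratio of $\hat P''$ to $\hat P'$ has a
$\cT$-measurable version $g$ under $\hat P'$. For $x\in B$ it equals
$\rho(x)y/2$ a.s., where $\rho:=f_{P''}/f_{P'}\in\mathopen]0,\infty\mathclose[$.
Let $\varphi(s):=s/(1+s)$. Lemma~\ref{Lem:O}(c) gives
\[
 0=\hat P'\big(\varphi(g)h\big)
 =\frac13\int_B\Big(\varphi\big(\tfrac12\rho\big)-2\varphi(\rho)
 +\varphi\big(\tfrac32\rho\big)\Big)\dd P'.
\]
But $\varphi$ is strictly concave and $P'(B)>0$, so the integral is negative.
\end{proof}

\section{A proof of Theorem~\ref{Thm:exact} via null series}\label{Sec:3}

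For the necessity of \ref{Thm:exact}(ii) we build a model whose sample points are
functions on $\cY$ and whose laws are series of such functions summing to zero.
An unbiased estimator of zero in this model turns out to be the integral with
respect to a signed measure on $\cY$. This step adapts the classical
representation of order continuous functionals in the duality theory of K\"othe
spaces, see Dieudonn\'e (1951). We prove what we need directly.

The following lemma provides an algebra which is large enough to approximate all
measurable sets from inside, and small enough to make evaluation measurable.

\begin{Lem}\label{Lem:algebra}
Let $\cF_0$ be a countable algebra generating the $\sigma$-algebra $\cB$ on
$\cY$. Let $\cF\subseteq\cB$ be the algebra of all sets whose indicators are
pointwise limits of sequences of indicators of sets in $\cF_0$.
\pt{a} If $m$ is a finite measure on $\cB$, then
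$m(B)=\sup\{m(F):F\in\cF,\,F\subseteq B\}$ for $B\in\cB$.
\pt{b} If $V$ is a set of $\cF$-simple functions, then $(v,y)\mapsto v(y)$ is
$2^V\otimes\cB$-measurable.
\pt{c} If $\gamma:\cF\to\R$ is countably additive and
$\sum_k|\gamma(F_k)|<\infty$ for every disjoint sequence $(F_k)$ in $\cF$, then
$\gamma$ extends to a finite signed measure on $\cB$.
\end{Lem}

\begin{proof}
(a) By Carath\'eodory's construction, every $B\in\cB$ is approximated in measure
from outside by countable unions of sets in $\cF_0$. Taking complements, it is
approximated from inside by countable intersections of such sets, and these
belong to $\cF$.

(b) Write $\cF_0$ as an increasing union of finite algebras $\cB_n$. For each
$v\in V$, choose $\cF_0$-simple functions $v_n$ converging to $v$ pointwise. By
starting with zeros and repeating terms, we can make $v_n$ $\cB_n$-measurable.
Then $(v,y)\mapsto v_n(y)$ is a finite sum, over the atoms $B$ of $\cB_n$, of a
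function of $v$ times $\1_B(y)$. It is therefore measurable, and so is its limit.

(c) Suppose that $\gamma$ is unbounded on the subsets of some $E\in\cF$. Choose
$F\subseteq E$ in $\cF$ with $|\gamma(F)|\ge|\gamma(E)|+1$. Then $|\gamma|\ge1$
at both $F$ and $E\setminus F$, and $\gamma$ is unbounded on the subsets of one
of them. Setting the other aside and repeating, we get disjoint sets $F_k$ with
$|\gamma(F_k)|\ge1$, which is excluded. So $\gamma$ is bounded. A bounded
countably additive real function on an algebra extends to a finite signed measure
on the generated $\sigma$-algebra, see Dunford and Schwartz (1958, Section III.5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:exact}]
\emph{{\rm(ii)} implies {\rm(i)}, for arbitrary $\cB$.}
Let $\cC_1,\cC_2$ be generated by the two coordinates, and put
\[
 \cP:=\{Q_t\otimes R:t\in T,\,R\in\cR_{\alpha(t)}\},\qquad
 \cP_1:=\{Q_t\otimes\nu:t\in T,\,\nu\in\cN\}.
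\]
By Fubini's theorem, in a product model with one factor fixed, the other
coordinate is sufficient. Fixing $t$ thus shows that $\cC_2$ is partially
complete sufficient for $\cP$, and fixing $\nu$ shows the same of $\cC_1$ for
$\cP_1$.

For fixed $t$, the corresponding submodels of $\cP$ and $\cP_1$ have the same
null sets, and $\cC_2$ is sufficient for their union. For $h\in\cL^1(\cP)$, the
function $y\mapsto Q_t|h(\cdot,y)|$ is finite outside an $\cR_{\alpha(t)}$-null
set and $\cR_{\alpha(t)}$-integrable. By (ii) it is $\cN$-integrable, so
$h\in\cL^1(\cP_1)$. Hence $\cP_1$ is a $\cC_2$-reweighting of $\cP$, and
Theorem~\ref{Thm:main} applies with $2\prec1$.

\smallskip
\emph{{\rm(i)} implies {\rm(ii)}, for countably generated $\cB$.}
Let $\cG$ be the set of all measurable $f:\cY\to[0,\infty]$ for which there is an
$\alpha$ with $Rf<\infty$ for all $R\in\cR_\alpha$. Let $\cN$ be the set of all
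laws $\nu$ with $\nu f<\infty$ for every $f\in\cG$. Then
$\cL^1(\cR_\alpha)\subseteq\cL^1(\cN)$ for each $\alpha$. Also each
$\cR_\alpha$-null set $N$ is $\cN$-null, since $\infty\cdot\1_N\in\cG$. So, if
(ii) fails, there are an $\cN$-null set $Z\in\cB$, an $\alpha_0\in A$, and an
$R_0\in\cR_{\alpha_0}$ with $R_0(Z)>0$. We shall deduce that (i) fails.

Choose $\cF_0$ and $\cF$ as in Lemma~\ref{Lem:algebra}, with $Z\in\cF_0$. Let $V$
be the vector space of all $\cF$-simple functions vanishing outside $Z$, and let
$h(v,y):=v(y)$. This is measurable by Lemma~\ref{Lem:algebra}(b). Let $T$ be the
set of all pairs $t=(Q,\alpha)$, with $Q$ a discrete law on $(V,2^V)$ and
$\alpha\in A$, such that
\[
 h\in\cE_0\big(\{Q\otimes R:R\in\cR_\alpha\}\big).
\]
Put $Q_t:=Q$ and $\alpha(t):=\alpha$. Then $h$ has expectation zero throughout
the product model in (i). This model contains
$\frac12(\delta_{\1_Z}+\delta_{-\1_Z})\otimes R_0$, under which $h$ is not a.s.\
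zero. It therefore remains to prove that $\cQ:=\{Q_t:t\in T\}$ is complete. Let
$g\in\cE_0(\cQ)$.

Every finitely supported law on $V$ with barycentre $0$ belongs to $\cQ$. Using
\[
 \delta_0,\qquad \tfrac12(\delta_v+\delta_{-v}),\qquad
 \tfrac13(\delta_u+\delta_v+\delta_{-u-v}),\qquad
 \tfrac1{1+c}(\delta_{cv}+c\,\delta_{-v})\quad(c>0),
\]
we see that $g$ is linear.

Next let $v_1,v_2,\ldots\in V$ satisfy $\sum_k|v_k|\in\cG$. Suppose first that
$\sum_kv_k=0$ wherever the series converges absolutely. Then
$\sum_{k\ge1}2^{-k}\delta_{2^kv_k}\in\cQ$ by Fubini's theorem. By linearity, $g$
being integrable with mean zero under this law means that
\begin{equation}\label{Eq:null}
 \sum_kg(v_k)=0,\quad\text{with absolute convergence.}
\end{equation}
Without the supposition, we can apply this to $v_1,-v_1,v_2,-v_2,\ldots$ and
obtain
\begin{equation}\label{Eq:abs}
 \sum_k|g(v_k)|<\infty\qquad\text{whenever }\sum_k|v_k|\in\cG.
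\end{equation}

Put $\gamma(F):=g(\1_{F\cap Z})$ for $F\in\cF$. If $F\in\cF$ is the disjoint
union of $F_1,F_2,\ldots\in\cF$, then \eqref{Eq:null} for the sequence
$-\1_{F\cap Z},\1_{F_1\cap Z},\1_{F_2\cap Z},\ldots$ gives
$\gamma(F)=\sum_k\gamma(F_k)$. By \eqref{Eq:abs} and Lemma~\ref{Lem:algebra}(c),
$\gamma$ extends to a finite signed measure on $\cB$. Its variation $m$ is
concentrated on $Z$, because $\gamma$ vanishes on all $\cF$-subsets of
$\cY\setminus Z$.

We claim that $mf<\infty$ for $f\in\cG$. Let $H$ be either set of a Hahn
decomposition for $\gamma$. Write $f\1_H=\sum_kc_k\1_{B_k}$ with constants
$0<c_k<\infty$ and measurable $B_k\subseteq H$. By Lemma~\ref{Lem:algebra}(a)
there are $F_k\in\cF$ with $F_k\subseteq B_k$ and
$|\gamma(F_k)|=m(F_k)\ge\frac12m(B_k)$. The functions $v_k:=c_k\1_{F_k\cap Z}$
satisfy $\sum_k|v_k|\le f$. So \eqref{Eq:abs} gives
\[
 \int_Hf\dd m=\sum_kc_k\,m(B_k)\le2\sum_k|g(v_k)|<\infty,
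\]
and the claim follows.

If $m\ne0$, then $m/m(\cY)$ is thus a member of $\cN$ concentrated on the
$\cN$-null set $Z$, which is absurd. Hence $\gamma=0$, and $g=0$ by linearity. So
$\cQ$ is complete.

\smallskip
\emph{Arbitrary $\cB$.} Restrictions of complete models are complete. Hence (i)
implies (i) for the restrictions to any countably generated $\cB_0\subseteq\cB$,
and so (ii) for these. Conversely, a real function measurable with respect to a
product $\cA_1\otimes\cB$ is $\cA_1\otimes\cB_0$-measurable for some such
$\cB_0$. So (i) for all these restrictions implies (i) for $\cB$.
\end{proof}

\section{Examples, including a proof of Theorem~\ref{Thm:CKS}}\label{Sec:4}

\begin{Example}\label{Ex:CKS}
Theorem~\ref{Thm:CKS} is a special case of Corollary~\ref{Cor:two}.
\end{Example}

\begin{proof}
We may assume $\Theta_1\neq\emptyset$. Fix $\theta_1^0\in\Theta_1$, let
$\cC_1,\cC_2$ be generated by the coordinates, and put
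$P'_\theta:=Q_{\theta_1}\otimes R_{\theta_1^0,\theta_2}$. By \ref{Thm:CKS}(iii),
this law has a strictly positive $\cC_2$-measurable density with respect to
$Q_{\theta_1}\otimes R_{\theta_1,\theta_2}$. Conditions (i), (ii), (iv) of
Theorem~\ref{Thm:CKS} give conditions (i), (ii), (iii) of
Corollary~\ref{Cor:two}.
\end{proof}

The next example allows infinitely many factors with overlapping parameters. For
the empty order it reduces to the theorem of Landers and Rogge (1976).

\begin{Example}[Triangular products]\label{Ex:product}
Let $\prec$ be a strict partial order on $I$ in which each element has finitely
many predecessors. For $i\in I$ and $\theta\in\Theta:=\prod_{j\in I}\Theta_j$,
let $R_{i,\theta}$ be a law on $(\cX_i,\cA_i)$ which depends only on $\theta_i$
and the $\theta_j$ with $i\prec j$. Assume:
\begin{enumerate}
\item If only $\theta_i$ varies, the laws $R_{i,\theta}$ form a complete model.
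\item For each non-maximal $i$, some law $\nu_i$ has a strictly positive bounded
density with respect to each $R_{i,\theta}$.
\end{enumerate}
Then $\{\bigotimes_{i\in I}R_{i,\theta}:\theta\in\Theta\}$ is complete.
\end{Example}

\begin{proof}
Let $\cC_i$ be generated by the $i$th coordinate. Obtain $\cP_i$ by replacing
$R_{j,\theta}$ with $\nu_j$ for all $j\prec i$. The weights are strictly
positive, bounded and $\cD_i$-measurable, so $\cP_i$ is a $\cD_i$-reweighting. If
only $\theta_i$ varies in $\cP_i$, then only the $i$th factor varies. Hence
$\cC_i$ is partially complete sufficient for $\cP_i$.
\end{proof}

In regular parametric models, the integrability condition takes care of itself,
and independence is not needed either. Call a set $G$ of measurable
$[0,\infty\mathclose[$-valued functions \emph{total} for a measure $\rho$ if
every measurable real $g$ with $\int ga\dd\rho=0$ for all $a\in G$ satisfies
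$ga=0$ $\rho$-a.e.\ for all $a\in G$. For a set of probability densities, this is
completeness.

\begin{Example}[Triangular likelihoods]\label{Ex:likelihood}
Let $\mu$ be a law on $(\cX,\cA)$, let $T_1,\ldots,T_m$ be statistics, and let
$\Theta$ be a $\sigma$-compact subset of a product of $m$ metric spaces. For
$\theta\in\Theta$, let the law $P_\theta$ have the $\mu$-density
\[
 c(\theta)\prod_{i=1}^ma_{i,\theta}(T_i),
\]
where $a_{i,\theta}$ is measurable, $[0,\infty\mathclose[$-valued, and depends on
$\theta$ only through $\theta_1,\ldots,\theta_i$. Assume:
\begin{enumerate}
\item For $i\ge2$ and each $t$, the map $\theta\mapsto a_{i,\theta}(t)$ is
continuous and strictly positive.
\item For each $i$ and each set $F$ obtained from $\Theta$ by fixing
$\theta_1,\ldots,\theta_{i-1}$, the set $\{a_{i,\theta}:\theta\in F\}$ is total
for the law $\rho_i$ of $T_i$ under $\mu$.
\end{enumerate}
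Then $(T_1,\ldots,T_m)$ is complete sufficient for $\{P_\theta:\theta\in\Theta\}$.
\end{Example}

\begin{proof}
Sufficiency holds by factorization. For completeness we take
$\cC_i:=\sigma(T_i)$, with $j\prec i$ iff $j>i$. Fix $i$ and a nonempty $F$ as in
(ii). Being closed in $\Theta$, the set $F$ is a union of nonempty compact sets
$K_1,K_2,\ldots$. Put
\[
 b_\theta:=\prod_{j>i}a_{j,\theta}(T_j),\qquad \beta_n:=\min_{\theta\in K_n}b_\theta .
\]
By (i), $\beta_n$ is strictly positive. It is $\cD_i$-measurable, since it is the
infimum over a countable dense subset of $K_n$. Choose $\varepsilon_n>0$ with
$\mu(\beta_n<\varepsilon_n)\le2^{-n}$, and put $u:=\inf_n\beta_n/\varepsilon_n$.
Then $u>0$ $\mu$-a.s.\ by the Borel--Cantelli lemma, and
$u/b_\theta\le1/\varepsilon_n$ for $\theta\in K_n$.

For $\theta\in F$, let $P'_\theta$ have $P_\theta$-density proportional to
$u/b_\theta$. As $F$ varies, these laws form a $\cD_i$-reweighting $\cP_i$. For
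fixed $F$, the $\mu$-density of $P'_\theta$ is proportional to
$k\,a_{i,\theta}(T_i)$, where $k:=u\prod_{j<i}a_{j,\theta}(T_j)$ does not depend
on $\theta\in F$. So $T_i$ is sufficient for $\{P'_\theta:\theta\in F\}$.

Write $\mu(k\mid T_i)=s(T_i)$. The law of $T_i$ under $P'_\theta$ has a
$\rho_i$-density proportional to $s\,a_{i,\theta}$. These densities are a.e.\
finite, so they do not change a.e.\ if we replace $s$ by $0$ where it is
infinite. If $P'_\theta g(T_i)=0$ for all $\theta\in F$, then (ii) applied to
$gs$ shows that $g(T_i)=0$ $P'_\theta$-a.s.\ for all $\theta\in F$. Thus $\cC_i$
is partially complete sufficient for $\cP_i$, and Theorem~\ref{Thm:main} applies.
\end{proof}

In particular, the original claim of Cramer et al.\ (2002) is correct if $\cQ$ is
dominated, the parameter set is $\sigma$-compact and metric, and the
$R_{\theta_1,\theta_2}$ have densities which are strictly positive and continuous
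in the parameter at every sample point.

\begin{Subexample}[A truncated normal model with linked parameters]\label{Ex:normal}
Let $X_1,\ldots,X_n$ be i.i.d.\ according to $\mathrm N(b,1)$ conditioned on
$\mathopen]a,\infty\mathclose[$, where $a,b\in\R$ are known only to satisfy
$a\le b\le a+1$. Then $(\min_iX_i,\sum_iX_i)$ is complete sufficient. If $n\ge2$,
then $\min_iX_i$ is complete sufficient for no nonempty submodel.
\end{Subexample}

\begin{proof}
Apply Example~\ref{Ex:likelihood} with $\mu=\mathrm N(0,1)^{\otimes n}$,
$\theta=(a,b)$, $T_1=\min_iX_i$, $T_2=\sum_iX_i$,
$a_{1,\theta}=\1_{]a,\infty[}$, and $a_{2,\theta}(t)=e^{bt}$. Condition (ii)
follows from the uniqueness theorems for distribution functions and for Laplace
transforms.

Now let $n\ge2$ and let $T_1$ be sufficient for a nonempty submodel. On the common
support of two of its laws, the likelihood ratio is proportional to
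$e^{(b-b')T_2}$ and is a.e.\ a function of $T_1$. So $b$ is constant in the
submodel, and all its values of $a$ are at most $b$. Take a bounded function of
$T_1$ which vanishes on $\{T_1\le b\}$, has mean zero under
$\mathrm N(b,1)^{\otimes n}$, and is not a.e.\ zero. It has mean zero throughout
the submodel, so $T_1$ is incomplete there.
\end{proof}

Thus the theorem of KMM cannot be applied here with $\sigma(\min_iX_i)$ as one of
its $\sigma$-algebras.

\section{Counterexamples}\label{Sec:5}

The first example answers the question of KMM about Theorem~\ref{Thm:CKS}. It
uses a phenomenon known for Haar series since Faber (1910): a nontrivial series
can converge to zero outside a single point.

\begin{Counterexample}\label{CE:CKS}
Theorem~\ref{Thm:CKS} is false without assumption \textup{(iv)}. There is a
homogeneous model $\cP$ satisfying \textup{(i)--(iii)}, with a countable first
sample space and with each $\cR_{\theta_1}$ a full one-parameter exponential
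family, for which some $h\in\cE_0(\cP)$ has finite moments of all orders and is
not a.s.\ zero.
\end{Counterexample}

\begin{proof}
Let $\W$ be the set of finite binary words, including the empty word $\emptyset$.
The two sample spaces are $\cX_1:=\W\setminus\{\emptyset\}$ and
$\cY:=\{0,1\}^{\N}$, where $\N=\{1,2,\ldots\}$. Let $\lambda$ be the fair coin
tossing law on $\cY$. We write $|v|$ for the length of a word $v$, and $v|n$ for
the first $n$ letters of a word or sequence $v$. Define laws on $\cX_1$ by
\[
 G_v:=\tfrac12(\delta_{v0}+\delta_{v1})\quad(v\in\W),\qquad
 G_y:=\sum_{n\ge1}2^{-n}\delta_{y|n}\quad(y\in\cY),
\]
and $G_*:=\sum_{v\in\W}p_vG_v$ with weights $p_v$ proportional to $e^{-|v|^2}$.
Put $\Theta_1:=\W\cup\cY\cup\{*\}$ and $Q_t:=\frac12(G_*+G_t)$ for
$t\in\Theta_1$. Each $Q_t$ charges every point.

The formula $M(v)=\sum_{n=1}^{|v|}2^{-n}g(v|n)$ gives a bijection between real
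functions $g$ on $\cX_1$ and real functions $M$ on $\W$ with $M(\emptyset)=0$.
Here $G_vg=0$ is equivalent to
\begin{equation}\label{Eq:mart}
 M(v)=\tfrac12\big(M(v0)+M(v1)\big),
\end{equation}
and $G_yg=\lim_nM(y|n)$ if $g$ is $G_y$-integrable.

We check that $\cQ=\{Q_t:t\in\Theta_1\}$ is complete. Let $g\in\cE_0(\cQ)$. Since
$Q_*=G_*$, we have $G_tg=0$ for all $t$. So $M$ satisfies \eqref{Eq:mart} for all
$v$ and tends to zero along every $y$. If $M(v)\ne0$, then \eqref{Eq:mart} lets
us extend $v$ letter by letter without decreasing $|M|$, which is impossible.
Hence $M=0$ and $g=0$.

For $y,z\in\cY$, let $k(y,z):=\inf\{j\ge2:y_j\ne z_j\}$. For fixed $y$, this is
infinite at just two points $z$. Put $w_t(z):=e^{-k(t,z)^2}$ if $t\in\cY$, and
$w_t:=1$ otherwise. Let $\tau(z):=\sum_j3^{-j}z_j$. For $b\in\Theta_2:=\R$, let
$R_{t,b}$ have $\lambda$-density proportional to $w_te^{b\tau}$. All $R_{t,b}$
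are equivalent to $\lambda$. For fixed $t$ they form a full exponential family in
$\tau$. As $\tau$ is continuous and injective on the compact space $\cY$, it
generates the Borel sets, and so this family is complete. Thus (i)--(iii) hold,
and $\cP$ is homogeneous.

For $z\in\cY$, define
\[
 M_z(v):=\begin{cases}
 (-1)^{v_1}2^{|v|-1}&\text{if }v\ne\emptyset\text{ and }v_j=z_j
 \text{ for }2\le j\le|v|,\\
 0&\text{otherwise,}\end{cases}
\]
and let $h(\cdot,z)$ be the function on $\cX_1$ corresponding to $M_z$. Then $h$
is measurable, $|h(v,z)|\le4^{|v|}$, and $h(0,z)=2$ for the one-letter word $0$.

Each $M_z$ satisfies \eqref{Eq:mart}. So, for $t\in\W\cup\{*\}$ and
$1\le p<\infty$, we have $G_th(\cdot,z)=0$, and $G_t|h(\cdot,z)|^p$ is bounded in
$z$. For $y\in\cY$ with $k:=k(y,z)<\infty$, we have $M_z(y|n)=0$ for $n\ge k$,
and hence $h(y|n,z)=0$ for $n>k$. Therefore
\[
 G_yh(\cdot,z)=0,\qquad G_y|h(\cdot,z)|^p\le4^{pk}.
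\]
Since $4^{pk}e^{-k^2}$ is bounded in $k$, the function $|h|^p$ is integrable
under every $Q_t\otimes R_{t,b}$. Fubini's theorem now gives $h\in\cE_0(\cP)$.
\end{proof}

By the proof of Example~\ref{Ex:CKS}, this model satisfies all assumptions of
Theorem~\ref{Thm:main} except \ref{Def:rew}(ii). It also shows that, in
Example~\ref{Ex:likelihood}(i), positivity almost everywhere is not enough. Indeed,
$\Theta_1$ is $\sigma$-compact as the topological sum of $\cY$ and a countable
discrete space, and $w_t(z)e^{b\tau(z)}$ is continuous in $(t,b)$.

\begin{Counterexample}\label{CE:order}
Theorem~\ref{Thm:main} fails for every relation $\prec$ which is not
well-founded.
\end{Counterexample}

\begin{proof}
Let $J\subseteq I$ be nonempty, with each of its elements having a predecessor in
$J$. Let $\cP$ consist of the uniform law on $\cX=\{0,1\}$. For $i\in J$ take
$\cC_i:=2^\cX$ and $\cP_i:=\{\delta_0,\delta_1\}$, which is a reweighting because
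$\cD_i=2^\cX$. For $i\notin J$ take $\cC_i:=\{\emptyset,\cX\}$ and $\cP_i:=\cP$.
Each $\cC_i$ is complete sufficient for $\cP_i$, but $\cC=2^\cX$ is incomplete
for $\cP$.
\end{proof}

\begin{Counterexample}\label{CE:supports}
In Theorem~\ref{Thm:suff}\textup{(a)}, the $\sigma$-algebra $\cC$ need not be
sufficient.
\end{Counterexample}

\begin{proof}
Let $\cP:=\{\delta_1,\delta_2,\delta_3\}$ on $\{1,2,3\}$, $I:=\{1\}$, and
$\cC_1:=\sigma(\{3\})$. This $\sigma$-algebra is complete sufficient for
$\{\delta_1,\delta_3\}$ and for $\{\delta_2,\delta_3\}$, but is not sufficient
for $\cP$. Local connectedness holds because the supports are disjoint.
\end{proof}

Our last example is a variation on one of Burkholder (1961).

\begin{Counterexample}\label{CE:domination}
There is an undominated model which satisfies the hypothesis of
Theorem~\ref{Thm:main}, in which any two laws that are not mutually singular lie
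in a common cell, and which has no complete sufficient sub-$\sigma$-algebra.
\end{Counterexample}

\begin{proof}
On $\cX:=\R\setminus\{0\}$ with its Borel sets, let
$P_x:=\frac12(\delta_x+\delta_{-x})$ for $x>0$. Choose a non-Borel set
$E\subseteq\mathopen]0,\infty\mathclose[$, and put
$\cP:=\{P_x:x>0\}\cup\{\delta_x:x\in E\}$. Take $I:=\{1\}$ and
$\cC_1:=\sigma(\{x\}:x\in E)$. This is complete sufficient for each of the cells
$\{P_x,\delta_x\}$ with $x\in E$ and $\{P_x\}$ with $x\notin E$.

Suppose that $\cT$ is complete sufficient for $\cP$. Let $\psi$ be a common
$[0,1]$-valued conditional probability of $\mathopen]0,\infty\mathclose[$ given
$\cT$. For $x\in E$ we have $\psi(x)=\delta_x\psi=1$. For $x>0$ outside $E$, the
function $\1_{\{x\}}-\1_{\{-x\}}$ lies in $\cE_0(\cP)$, so $\psi(x)=\psi(-x)$ by
Lemma~\ref{Lem:O}(c). Since $P_x\psi=\frac12$, this forces $\psi(x)=\frac12$.
Hence $E=\{x>0:\psi(x)=1\}$ is a Borel set, a contradiction.
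\end{proof}

This model arises from $\{P_x:x>0\}$, for which the absolute value is complete
sufficient, by an unknown truncation to a set in the $\cap$-stable class
$\{\emptyset,\cX\}\cup\{\{x\}:x\in E\}$. So the sufficiency assertion in
Example~4.9 of KMM needs an additional assumption, such as domination. Its
completeness assertion is unaffected.

\end{document}
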